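\documentclass[]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\uMPS}{uMPS}
\DeclareMathOperator{\Cyc}{Cyc}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}

\title{The minimal degree of a matrix identity\\ in a fixed number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use families of sparse matrices to study polynomial identities of $n\times n$ matrices. We show that, for fixed $d\geq 2$, the smallest degree of an identity in $d$ variables lies between $(1-o(1))\,n\log_d n$ and $(2+o(1))\,n\log_d n$. The lower bound is new and settles the order of growth. We give applications to the linear span of uniform matrix product states, to identity testing and to representations of free groups.
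\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 16R10, 15A69, 68R15

\tableofcontents

\section{Introduction}

Polynomial identities of matrices are a classical subject of ring theory \cite{Formanek, BDDK}. They also govern identity testing for noncommutative circuits \cite{BW, AJMR} and serve as witnesses of the bond dimension in quantum physics \cite{NV}. The starting point of the theory is the theorem of Amitsur and Levitzki \cite{AL}: the smallest degree of an identity of $n\times n$ matrices is $2n$. The identity which attains this degree has $2n$ variables.

Much less is known if the number $d$ of variables is fixed, for instance if $d=2$. Let $\mu_d(n)$ be the smallest degree of an identity in $d$ variables; see Definition~\ref{def:mu}. Equivalently, $\mu_d(n)$ is the first degree in which the algebra generated by $d$ generic $n\times n$ matrices differs from the free algebra. Substituting distinct words in the Amitsur--Levitzki identity gives the well-known estimate $\mu_d(n)=O(n\log n)$. In the other direction, we know of no earlier bound that grows faster than linearly in $n$.

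Our main result, Theorem~\ref{thm:main}, determines the order of growth. For every infinite field and every fixed $d\geq2$,
\[
(1-o(1))\,n\log_d n\;\leq\;\mu_d(n)\;\leq\;(2+o(1))\,n\log_d n .
\]
Up to absolute constants, the estimate is uniform in $d$. We do not determine the leading constant.

The approach has a parallel in the geometry of uniform matrix product states, as developed by Czapli\'nski, Micha\l{}ek and Seynnaeve \cite{CMS}. They regard the values of all words of a given length as the coordinates of one polynomial map. They then reach special tensors, such as the $W$-state, as coefficients of this map along families of very sparse matrices. In \cite{CMS} this shows that the image is not closed. We use a similar device to show that the linear span of the image is large. For every word $w$ of length $N$ we construct sparse matrices of size about $N/\log_d N$, such that one coefficient of their products detects $w$ and no word that precedes $w$ in the lexicographic order.

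Sparse matrices are graphs, and their products count walks. This point of view goes back to the staircase argument of \cite{AL} and to Swan \cite{Swan}. Graphs and automata which single out one monomial are used by Klep and \v{S}penko \cite{KS} and by Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR}. Decreasing sequences of subwords and partitions into increasing chains entered the theory with Shirshov \cite{Shirshov} and Latyshev \cite{Latyshev}. Our contribution is a \emph{height function} on the positions of a word, which allows about $\log_d N$ positions to share each vertex of the graph.

As a first application we find, up to a factor $2+o(1)$, the lengths $N$ for which uniform matrix product states of bond dimension $D$ span the space of cyclically symmetric tensors. They do so for $N\leq D$ by \cite{GLW} and \cite[Section~3.2]{CMS}. A dimension count in \cite{CMS} shows that this fails for large $N$, and De Lazzari, Motwani and Seynnaeve \cite{DMS} proved that it fails for $N\geq (D+1)(D+2)/2$. Further, we reduce the size of the matrices in the identity test of Bogdanov and Wee \cite{BW} by a logarithmic factor, and we treat words in a free group. Table~\ref{table} summarizes the bounds.

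\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
 & lower bound & upper bound\\ \hline
degree $\mu_d(n)$ of an identity & $n\log_d n$ & $2n\log_d n$\\ \hline
first $N$ where $\uMPS(D,d,N)$ does not span & $D\log_d D$ & $2D\log_d D$\\ \hline
matrix size needed to test degree $N$ & $N/(2\log_d N)$ & $N/\log_d N$\\ \hline
\end{tabular}
\caption{Bounds for fixed $d\geq 2$, up to factors $1+o(1)$.}\label{table}
\end{table}

\subsubsection*{Plan of the article.}
Section~\ref{sec:def} contains the definitions and the upper bound. There we also reduce the lower bound to a combinatorial statement on \emph{foldings} of words. Section~\ref{sec:main} has five parts. In Section~\ref{sec:heights} we introduce heights, and in Section~\ref{sec:folding} we use them to fold an arbitrary word. The main theorem follows in Section~\ref{sec:degree}. Sections~\ref{sec:span} and~\ref{sec:free} deal with matrix product states and with free groups. Two technical lemmas on periodic parts of words are proved in Appendix~\ref{app}.

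\section{Definitions and basic properties}\label{sec:def}

Throughout, $\KK$ is an infinite field of any characteristic, $d\geq 2$ and $[d]=\{0,\dots,d-1\}$. For a word $w=w_0\cdots w_{N-1}\in[d]^N$ we put $|w|=N$ and $x_w=x_{w_0}\cdots x_{w_{N-1}}$. We use the same notation for products of matrices. Words of the same length, and infinite words, are ordered lexicographically.

\begin{defn}\label{def:mu}
A nonzero polynomial $f=\sum_w f_wx_w$ in the free algebra $\KK\langle x_0,\dots,x_{d-1}\rangle$ is an \emph{identity} of $\Mat_n(\KK)$ if it vanishes on all $d$-tuples of $n\times n$ matrices. We denote by $\mu_d(n)$ the smallest degree of such an identity.
\end{defn}

\begin{question}\label{q:main}
How fast does $\mu_d(n)$ grow with $n$?
\end{question}

We first recall the classical bounds.

\begin{theorem}[\cite{AL}]\label{thm:AL}
The standard polynomial
\[
S_{2n}(y_1,\dots,y_{2n})=\sum_{\sigma}\sgn(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(2n)}
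\]
vanishes on $\Mat_n(\KK)$. No nonzero polynomial of degree less than $2n$ does.
\end{theorem}

\begin{cor}\label{cor:upper}
We have $2n\leq\mu_d(n)\leq 2n\lceil\log_d 2n\rceil$.
\end{cor}
\begin{proof}
Choose distinct words $u_1,\dots,u_{2n}$ of length $\lceil\log_d 2n\rceil$. Their $(2n)!$ concatenations are distinct, so $S_{2n}(x_{u_1},\dots,x_{u_{2n}})$ is a nonzero polynomial. Both inequalities now follow from Theorem~\ref{thm:AL}.
\end{proof}

Next we describe the families of matrices that we shall use.

\begin{defn}\label{def:folding}
A \emph{folding} of a word $w\in[d]^N$ is a map $v$ from $\{0,\dots,N\}$ onto a finite set of \emph{vertices}. To each position $t<N$ it assigns the \emph{edge}
\[
\varepsilon_t=(v(t),\,w_t,\,v(t+1)).
\]
Different positions may have the same edge. A \emph{rearrangement} is a permutation $\pi$ of $\{0,\dots,N-1\}$ with the following properties:
\begin{enumerate}
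\item $v(\pi(0))=v(0)$, and $v(\pi(k))=v(\pi(k-1)+1)$ for $1\leq k<N$;
\item if $j<k$ and $\varepsilon_{\pi(j)}=\varepsilon_{\pi(k)}$, then $\pi(j)<\pi(k)$.
\end{enumerate}
The folding is \emph{admissible} if $w_{\pi(0)}\cdots w_{\pi(N-1)}>w$ for every rearrangement $\pi$ other than the identity.
\end{defn}

The edges form a directed graph labelled by letters, and $\varepsilon_0,\dots,\varepsilon_{N-1}$ is a walk which spells $w$. Rearrangements correspond bijectively to the walks that start at $v(0)$ and use every edge as many times as this one does. The second condition only makes the permutation attached to a walk unique.

\begin{lemma}\label{lem:coefficient}
Let $f$ be a polynomial of degree $N\geq1$, and let $w$ be the largest word of length $N$ with $f_w\neq0$. If $w$ has an admissible folding with at most $n$ vertices, then $f$ is not an identity of $\Mat_n(\KK)$.
\end{lemma}
\begin{proof}
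Identify the vertices with elements of $\{1,\dots,n\}$ and take one variable $z_\varepsilon$ for each distinct edge $\varepsilon$. For $i\in[d]$ put
\[
M_i=\sum_{\varepsilon=(p,i,q)}z_\varepsilon E_{pq},
\]
where the $E_{pq}$ are the matrix units. The $(p,q)$ entry of $M_u$ is the sum, over all walks from $p$ to $q$ that spell $u$, of the product of the variables along the walk.

Consider the coefficient of $z_{\varepsilon_0}\cdots z_{\varepsilon_{N-1}}$ in the $(v(0),v(N))$ entry of $f(M_0,\dots,M_{d-1})$. Each walk that contributes to it comes from a rearrangement. The identity contributes $f_w$. Every other rearrangement spells a word $u>w$ of length $N$ and contributes $f_u=0$. So this entry is a nonzero polynomial in the $z_\varepsilon$. As $\KK$ is infinite, it takes a nonzero value.
\end{proof}

\begin{example}
Let $w=012$ and $(v(0),\dots,v(3))=(1,1,2,1)$. The two rearrangements spell $012$ and $120$, so the folding is admissible. Its matrices are $z_0E_{11}$, $z_1E_{12}$ and $z_2E_{21}$. This is the family used in the proof of \cite[Theorem~3.1]{CMS} to obtain the cyclic symmetrization of $e_0\otimes e_1\otimes e_2$ as a limit of matrix product states.
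\end{example}

\begin{example}\label{ex:decreasing}
Let $w=u_1\cdots u_m$, where $u_1>\dots>u_m$ are words of length $k$. Suppose that three of the positions $0,k,\dots,mk$ have the same vertex. Exchanging the two closed walks between them produces a word smaller than $w$. Hence an admissible folding has more than $m/2$ vertices. For $m=d^k$ and $N=mk$, this number exceeds $N/(2\log_d N)$.
\end{example}

We shall see that no word is much harder to fold than the one in Example~\ref{ex:decreasing}.

\section{Main results}\label{sec:main}

In Sections~\ref{sec:heights} and~\ref{sec:folding} we fix a word $w\in[d]^N$ and an integer $L\geq1$, and we put
\[
H=L^3+2L.
\]
We extend $w$ to the right by setting $w_t=d$ for all $t\geq N$, where $d$ is a new letter, larger than all the others. For $0\leq t\leq N$ we write $s_t=w_tw_{t+1}\cdots$ for the infinite suffix starting at $t$. A \emph{position} is an integer $t$ with $0\leq t<N$.

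\subsection{Heights}\label{sec:heights}

A word $p$ has \emph{period} $q\geq1$ if $p_i=p_{i+q}$ whenever both letters exist. In particular, every word of length at most $q$ has period $q$. We define
\begin{align*}
\mathcal P&=\{\text{words over $[d]$ of length less than $H$ that have a period $q\leq L$}\},\\
\mathcal G&=\{pc \;:\; p\in\mathcal P,\ c\in\{0,\dots,d\}\}.
\end{align*}
The set $\mathcal P$ contains the empty word and is closed under deleting the first letter. We call the elements of $\mathcal G$ \emph{markers}. For a marker $g$ and an infinite word $s$, we write $g\preceq s$ if $g$ is less than or equal to the prefix of $s$ of length $|g|$. Note that $g\preceq s$ and $s\leq s'$ imply $g\preceq s'$.

\begin{defn}
The \emph{weight} of a marker $g$ is $\omega(g)=2(H+1-|g|)$. For $0\leq t\leq N$, the \emph{height} of $t$ is
\[
h(t)=\sum_{g\in\mathcal G,\ g\preceq s_t}\omega(g).
\]
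\end{defn}

For each length less than $H$, the set $\mathcal P$ contains at most $d+\dots+d^L\leq2d^L$ words. Hence $|\mathcal G|\leq 2(d+1)Hd^L\leq 3Hd^{L+1}$. All weights lie between $2$ and $2H$, and $H\leq3L^3$. Therefore
\begin{equation}\label{eq:range}
0\leq h(t)\leq 6H^2d^{L+1}\leq 54L^6d^{L+1}.
\end{equation}

\begin{defn}
A position $t$ is \emph{periodic} if $t+H\leq N$ and the word $w_t\cdots w_{t+H-1}$ has a period $q\leq L$. The other positions are \emph{ordinary}.
\end{defn}

The next lemma contains all that we need to know about heights. Its second part is the essential one: a difference of heights grows when a common letter is read.

\begin{lemma}\label{lem:heights}
Let $t$ and $t'$ be positions.
\begin{enumerate}
\item If $h(t')>h(t)$, then $w_{t'}\geq w_t$. If moreover $t=N-1$, then $w_{t'}>w_t$.
\item If $h(t')>h(t)$ and $w_{t'}=w_t$, then
\[
h(t'+1)-h(t+1)\geq h(t')-h(t)+2.
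\]
\item If $t$ is ordinary and $t<t'\leq t+L$, then $h(t')\neq h(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The height is a nondecreasing function of the suffix, so $h(t')>h(t)$ implies $s_{t'}>s_t$. This proves the first part, since $s_{N-1}=w_{N-1}ddd\cdots$ is the largest infinite word that begins with $w_{N-1}$.

For the second part put $c=w_t=w_{t'}$. The difference $h(t')-h(t)$ is the total weight of the nonempty set
\[
A=\{g\in\mathcal G\;:\; g\preceq s_{t'},\ g\not\preceq s_t\}.
\]
If $g$ has length one or does not begin with $c$, then the relations $g\preceq s_t$ and $g\preceq s_{t'}$ are equivalent. So every $g\in A$ has the form $g=cg'$ with $g'$ nonempty. The word $g'$ is again a marker, because $\mathcal P$ is closed under deleting the first letter. It satisfies
\[
g'\preceq s_{t'+1},\qquad g'\not\preceq s_{t+1},\qquad \omega(g')=\omega(g)+2.
\]
The map $g\mapsto g'$ is injective on $A$. As $s_{t'+1}>s_{t+1}$, no marker contributes negatively to $h(t'+1)-h(t+1)$. This difference is therefore at least $h(t')-h(t)+2|A|$.

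For the third part, note that $s_t$ and $s_{t'}$ differ at the latest where the letter $d$ first appears in $s_{t'}$. So their longest common prefix $p$ is a finite word over $[d]$. It occurs both at $t$ and at $t'$, hence it has period $t'-t\leq L$. Since $t$ is ordinary, $|p|<H$, and thus $p\in\mathcal P$. Let $c$ be the larger of the two letters that follow $p$ in $s_t$ and in $s_{t'}$. The marker $pc$ is counted in the height of the larger suffix, but not in that of the smaller one. Hence the heights differ.
\end{proof}

\subsection{Folding a word}\label{sec:folding}

We now prove the combinatorial result on which the paper rests.

\begin{theorem}\label{thm:fold}
For every $L\geq1$, every word $w\in[d]^N$ has an admissible folding with at most
\[
\frac NL+\frac N{L^2}+54L^6d^{L+1}+2
\]
vertices.
\end{theorem}

The idea is to send a position to its time minus its height. A walk that leaves the prescribed route must jump forward in time, and thus upward in height. From then on its advantage in height grows faster than time passes. It cannot lose this advantage before it spells a larger letter. Periodic parts of $w$ are wound around separate cycles.

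\begin{proof}
\emph{The folding.} For a position $t$ put
\[
\tau(t)=\lfloor t/L\rfloor,\qquad \gamma(t)=\tau(t)-h(t).
\]
A \emph{run} is a maximal interval of periodic positions. By Lemma~\ref{lem:runs} there are at most $N/L^3$ runs, and for each run $I=\{\alpha,\dots,\beta\}$ the word $w_\alpha\cdots w_{\beta+H-1}$ has a period $q_I\leq L$. We define
\[
v(t)=\begin{cases}
\gamma(t)\in\ZZ&\text{if $t$ is an ordinary position},\\
(I,\ t\bmod q_I)&\text{if $t$ belongs to the run $I$},\\
*&\text{if $t=N$}.
\end{cases}
\]
Vertices of different kinds are distinct. By \eqref{eq:range} there are at most $N/L+54L^6d^{L+1}+1$ vertices of the first kind. There are at most $L\cdot N/L^3$ of the second kind and one of the third. This gives the stated bound.

\emph{Rearrangements preserve $\gamma$.} Let $\pi$ be a rearrangement, and put $\pi(-1)=-1$. For $0\leq k<N$ we have $v(\pi(k))=v(\pi(k-1)+1)$. In particular $\pi(k-1)+1\neq N$, so this number is a position. By Lemma~\ref{lem:through},
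\begin{equation}\label{eq:through}
\pi(k)=\pi(k-1)+1\qquad\text{whenever $\pi(k)$ is periodic}.
\end{equation}
If $\pi(k)$ is ordinary, then its vertex is an integer. So $\pi(k-1)+1$ is ordinary too, and has the same value of $\gamma$. In both cases we obtain
\begin{equation}\label{eq:gamma}
\gamma(\pi(k))=\gamma(\pi(k-1)+1)\qquad\text{for $0\leq k<N$}.
\end{equation}

\emph{The first deviation.} Suppose that $\pi$ is not the identity, and let $k$ be the smallest index with $\pi(k)\neq k$. Then $\pi(k-1)+1=k$ and $\pi(k)>k$, and $\pi(j)\geq k$ for all $j\geq k$. For $k\leq j<N$ we put
\[
\delta_j=h(\pi(j))-h(j),\qquad \theta_j=\tau(\pi(j))-\tau(k)\geq0.
\]
By \eqref{eq:through} the position $\pi(k)$ is ordinary, hence so is $k$. Equation \eqref{eq:gamma} gives $\delta_k=\theta_k$. If this number were zero, we would have $k<\pi(k)<k+L$ and $h(\pi(k))=h(k)$, contrary to Lemma~\ref{lem:heights}(3). Thus the inequalities
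\begin{equation}\label{eq:invariant}
\delta_j\geq\theta_j\qquad\text{and}\qquad\delta_j\geq1
\end{equation}
hold for $j=k$.

\emph{Propagation.} Assume that \eqref{eq:invariant} holds for some $j\geq k$. By Lemma~\ref{lem:heights}(1), either $w_{\pi(j)}>w_j$, or else $w_{\pi(j)}=w_j$ and $j<N-1$. In the second case we use \eqref{eq:gamma}, Lemma~\ref{lem:heights}(2) and the inequality $\tau(\pi(j)+1)\leq\tau(\pi(j))+1$ to get
\begin{align*}
\delta_{j+1}-\theta_{j+1}
&=-\gamma(\pi(j+1))-h(j+1)+\tau(k)\\
&=\big(h(\pi(j)+1)-h(j+1)\big)-\big(\tau(\pi(j)+1)-\tau(k)\big)\\
&\geq(\delta_j+2)-(\theta_j+1)\;\geq\;1.
\end{align*}
Since $\theta_{j+1}\geq0$, the inequalities \eqref{eq:invariant} hold for $j+1$.

The second case cannot occur for $j=N-1$. So there is an index $j$ with $w_{\pi(j)}>w_j$, such that $w_{\pi(i)}=w_i$ for all $i<j$. The word spelled by $\pi$ is larger than $w$, and the folding is admissible.
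\end{proof}

\subsection{The degree of an identity}\label{sec:degree}

We are ready to answer Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $\KK$ be an infinite field, let $d\geq2$, and put $\lambda=\log_d n$. If $\lambda\geq60$, then
\[
n\,(\lambda-8\log_d\lambda-4)\;<\;\mu_d(n)\;\leq\;2n\,(\lambda+2).
\]
For all $n\geq1$ and $d\geq2$,
\[
\tfrac1{30}\,n\max(1,\lambda)\;\leq\;\mu_d(n)\;\leq\;6\,n\max(1,\lambda).
\]
\end{theorem}
\begin{proof}
The upper bounds follow from Corollary~\ref{cor:upper}. Let $f$ be an identity of $\Mat_n(\KK)$ of degree $N$. By Lemma~\ref{lem:coefficient} and Theorem~\ref{thm:fold},
\[
n<\frac{L+1}{L^2}\,N+54L^6d^{L+1}+2\qquad\text{for all $L\geq1$}.
\]
Assume that $\lambda\geq60$, and take $L=\lfloor\lambda-8\log_d\lambda\rfloor-1$. Then $1\leq L\leq\lambda$ and $d^{L+1}\leq n/\lambda^8$. Since $n\geq2^\lambda\geq2\lambda^2$, we have
\[
54L^6d^{L+1}+2\leq 55n/\lambda^2 .
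\]
As $L^2/(L+1)>L-1$, it follows that
\[
N>n(L-1)\Big(1-\frac{55}{\lambda^2}\Big)\geq n(L-2)\geq n(\lambda-8\log_d\lambda-4).
\]
For $\lambda\geq60$ the right hand side is at least $n\lambda/30$. For $\lambda<60$ the last remaining inequality of the theorem follows from $\mu_d(n)\geq2n$.
\end{proof}

Inverting the bounds gives the last row of Table~\ref{table}.

\begin{cor}\label{cor:test}
Fix $d\geq2$. The smallest $n$ such that every nonzero polynomial of degree at most $N$ in $d$ variables takes a nonzero value on $\Mat_n(\KK)$ satisfies
\[
\big(\tfrac12-o(1)\big)\frac N{\log_dN}\;\leq\; n\;\leq\;(1+o(1))\frac N{\log_dN}.
\]
\end{cor}

\begin{remark}
The black-box test of Bogdanov and Wee \cite{BW} evaluates a noncommutative polynomial of degree at most $N$ on random matrices of size about $N/2$. By Corollary~\ref{cor:test} and the Schwartz--Zippel lemma, size $(1+o(1))N/\log_dN$ suffices when $d$ is fixed. This is optimal up to a factor $2+o(1)$.
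\end{remark}

\begin{remark}
Suppose that a nonconstant polynomial $f$ in $d$ variables takes only scalar values on $\Mat_n(\KK)$. No nonconstant polynomial commutes with both $x_0$ and $x_1$, so $[f,x_0]$ or $[f,x_1]$ is an identity. Hence central polynomials in $d$ variables also have degree at least $(1-o(1))\,n\log_dn$.
\end{remark}

The constants $1$ and $2$ in Theorem~\ref{thm:main} do not match, and we leave the following open.

\begin{problem}
Does $\mu_d(n)/(n\log_dn)$ converge as $n\to\infty$? If so, is the limit equal to $2$?
\end{problem}

\subsection{The linear span of uniform matrix product states}\label{sec:span}

In the rest of this section $\KK=\CC$. Following \cite{CMS}, we denote by $\uMPS(D,d,N)$ the set of tensors
\[
\sum_{w\in[d]^N}\tr(M_w)\,e_{w_0}\otimes\dots\otimes e_{w_{N-1}},\qquad M_0,\dots,M_{d-1}\in\Mat_D(\CC).
\]
It lies in the space $\Cyc^N(\CC^d)$ of tensors that are invariant under cyclic shifts.

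\begin{theorem}\label{thm:span}
Let $k=\lceil\log_d(2D+1)\rceil$.
\begin{enumerate}
\item If $N\leq\mu_d(D)$, then $\uMPS(D,d,N)$ spans $\Cyc^N(\CC^d)$.
\item If $N\geq(2D+2)k+1$, then it does not.
\end{enumerate}
In particular, for fixed $d$, the first length for which it does not span lies between $(1-o(1))\,D\log_dD$ and $(2+o(1))\,D\log_dD$.
\end{theorem}
\begin{proof}
Suppose that $\uMPS(D,d,N)$ does not span. Then $\sum_wc_w\tr(M_w)$ vanishes identically, for some nonzero family $(c_w)$ that is invariant under cyclic shifts of $w$. Differentiating with respect to $M_i$ in a direction $Y$, we get
\[
N\tr\Big(Y\sum_{u\in[d]^{N-1}}c_{iu}M_u\Big)=0\qquad\text{for all $Y$}.
\]
For some $i$ the polynomial $\sum_uc_{iu}x_u$ is nonzero. It is an identity of degree $N-1$, so $N>\mu_d(D)$.

For the second part, choose distinct words $u_1,\dots,u_{2D}$ of length $k$, all different from $0^k$. Put $z=10^r1$, where $r=N-2Dk-2\geq2k-1$. Any concatenation of the $u_i$ has at most $2k-2$ consecutive zeros. So in the cyclic word $u_{\sigma(1)}\cdots u_{\sigma(2D)}z$ the block $0^r$ occurs exactly once, and different permutations $\sigma$ give different cyclic words. The sum of the corresponding coordinates, with signs $\sgn(\sigma)$, is therefore a nonzero linear form on $\Cyc^N(\CC^d)$. On $\uMPS(D,d,N)$ it equals $\tr(S_{2D}(M_{u_1},\dots,M_{u_{2D}})M_z)$, which is zero by Theorem~\ref{thm:AL}.
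\end{proof}

\subsection{Words in a free group}\label{sec:free}

One more degeneration allows us to include inverses. Let $F_r$ be the free group on $r\geq2$ generators. Every $w\in F_r$ defines a map $GL_m(\CC)^r\to\Mat_m(\CC)$.

\begin{theorem}\label{thm:free}
The maps defined by the reduced words of length at most $N$ are linearly independent if $m\geq2n$ and $N<\mu_{2r}(n)$. They are linearly dependent if $N\geq\mu_r(m)$. Thus, for fixed $r$, the first linear relation appears at a length of order $m\log m$.
\end{theorem}
\begin{proof}
The second claim is clear, since an identity is a linear relation among positive words. For the first we may assume $m=2n$, because a representation can be enlarged by a trivial summand.

Assign distinct lines $\ell_x\subset\CC^2$ to the $2r$ letters $x$, that is, to the generators and their inverses. Let $P_x$ be the projection onto $\ell_x$ along $\ell_{x^{-1}}$. Then $P_x+P_{x^{-1}}=1$, and $P_xP_y=0$ only for $y=x^{-1}$. As the $P_x$ have rank one, $P_w\neq0$ for every reduced word $w$. Take $2r$ independent matrices $U_x\in GL_n(\CC)$, and for $t\neq0$ put
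\[
\rho_t(x)=t^{-1}P_x\otimes U_x+t\,P_{x^{-1}}\otimes (U_{x^{-1}})^{-1}.
\]
We have $\rho_t(x)\rho_t(x^{-1})=1$, so $\rho_t$ is a representation of $F_r$ of dimension $2n$.

Suppose that $\sum_wf_w\rho_t(w)$ always vanishes, and let $N'\leq N$ be the greatest length of a word with $f_w\neq0$. The coefficient of $t^{-N'}$ gives
\[
\sum_{|w|=N'}f_w\,P_w\otimes U_w=0.
\]
Choose a linear form $\varphi$ on $\Mat_2(\CC)$ which is nonzero on the finitely many $P_w$ that occur here. Then $\sum_{|w|=N'}f_w\varphi(P_w)x_w$ is a nonzero polynomial in $2r$ variables. It vanishes on invertible $n\times n$ matrices, hence on all of them. This contradicts $N'<\mu_{2r}(n)$.
\end{proof}

The unitary group is Zariski dense in $GL_m(\CC)$, so the same statement holds for words in unitary matrices.

\appendix
\section{Periodic runs}\label{app}

We keep the notation of the proof of Theorem~\ref{thm:fold}. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

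\begin{lemma}\label{lem:runs}
For each run $\{\alpha,\dots,\beta\}$, the word $w_\alpha\cdots w_{\beta+H-1}$ has a period at most $L$. The number of runs is at most $N/L^3$.
\end{lemma}
\begin{proof}
Suppose that two factors of $w$, with periods $q,q'\leq L$, overlap in at least $2L$ letters. The overlap has period $\gcd(q,q')$. It contains a full period of each factor, so both factors have period $\gcd(q,q')$, and so does their union.

The factors of length $H$ at two consecutive periodic positions overlap in $H-1\geq2L$ letters. The first claim follows by induction along the run.

Now let $\alpha<\alpha'$ be periodic positions with $\alpha'-\alpha\leq L^3=H-2L$. Their factors of length $H$ overlap in at least $2L$ letters. So the union has a period at most $L$, and $\alpha$ and $\alpha'$ belong to the same run. Hence the first positions of distinct runs are more than $L^3$ apart. They all lie between $0$ and $N-H$, and $H\geq L^3$. This proves the second claim.
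\end{proof}

The last lemma says that every rearrangement traverses each run in one piece.

\begin{lemma}\label{lem:through}
Let $\pi$ be a rearrangement, and put $\pi(-1)=-1$. If $\pi(k)$ is periodic, then $\pi(k)=\pi(k-1)+1$.
\end{lemma}
\begin{proof}
Let $I=\{\alpha,\dots,\beta\}$ be a run and let $V_I=v(I)$. No number outside $I$ is sent to $V_I$. So the edges that start in $V_I$ are $\varepsilon_\alpha,\dots,\varepsilon_\beta$. Among them only $\varepsilon_\beta$ leaves $V_I$, and no other position has this edge. If $\alpha=0$, the walk given by $\pi$ starts in $V_I$ and no edge enters $V_I$ from outside. If $\alpha>0$, the walk starts outside $V_I$, and $\alpha-1$ is the only position whose edge enters $V_I$ from outside.

Thus the walk stays in $V_I$ during a single interval of time. This interval begins at the vertex $v(\alpha)$, at a step $k_0$ with $\pi(k_0-1)=\alpha-1$. During it the walk must use the edges of all positions in $I$, with $\varepsilon_\beta$ last.

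For $\alpha\leq t<\beta$, the edge $\varepsilon_t$ depends only on $t\bmod q_I$, by Lemma~\ref{lem:runs}. So at most one such edge starts at any given vertex, and from step $k_0$ on the walk is forced to read $\varepsilon_\alpha,\varepsilon_{\alpha+1},\dots,\varepsilon_\beta$. The second condition in Definition~\ref{def:folding} now gives $\pi(k_0+i)=\alpha+i$ for $0\leq i\leq\beta-\alpha$. The lemma follows.
\end{proof}

\end{document}
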